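\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\fl}{(-\Delta)^{\alpha/2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Pointwise comparison for the fractional Laplacian]{Talenti's pointwise comparison holds for the fractional torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talenti's theorem bounds the rearranged solution of a Poisson problem, at every point, by the solution of the symmetrized problem. For the fractional Laplacian this comparison is known in an integrated form, while the pointwise form fails for suitable nonconstant data. We prove that the pointwise form holds for constant data, in every dimension, for every order and in every bounded open set. This determines exactly which rearrangement classes of bounded data satisfy Talenti's inequality. The estimate carries a multiplicative remainder with the optimal power of the Fraenkel asymmetry, so that equality at a single point forces the domain to be a ball. The proof combines an explicit barrier with a monotonicity formula along a Hele-Shaw contraction of the domain.
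\end{abstract}
\maketitle

\section{Introduction and main results}

Our purpose is to decide when solutions of fractional Poisson problems can be compared \emph{pointwise} with radial ones. For $N\ge1$ and $\alpha\in(0,2)$ let
\[
\fl u(x)=C_{N,\alpha}\,\mathrm{P.V.}\int_{\R^N}\frac{u(x)-u(\xi)}{|x-\xi|^{N+\alpha}}\,d\xi ,
\]
normalized so that its symbol is $|\xi|^\alpha$. Given a bounded open set $\Omega\subset\R^N$ and $f\in L^\infty(\Omega)$, consider the problem
\begin{equation}\label{P}
\fl u=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
\end{equation}
together with its symmetrized version
\begin{equation}\label{Psym}
\fl \phi=f^\#\quad\text{in }\Omega^\#,\qquad \phi=0\quad\text{in }\R^N\setminus\Omega^\#.
\end{equation}
Here $\Omega^\#=B_R$ is the centered ball with the measure of $\Omega$, and $f^\#$ is the Schwarz rearrangement of $f$. When $\alpha=2$, Talenti's theorem \cite{Ta} states that
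\begin{equation}\label{talenti}
u^\#(x)\le\phi(x)\qquad\text{for every }x\in\Omega^\#.
\end{equation}

The search for a fractional counterpart was taken up by Di Blasio and Volzone \cite{DV}. For the spectral powers of the Dirichlet Laplacian, they applied Steiner symmetrization to the extension problem and obtained the comparison of concentrations
\begin{equation}\label{conc}
\int_{B_r}u^\#\,dx\le\int_{B_r}\phi\,dx\qquad(0<r\le R).
\end{equation}
Inequality \eqref{conc} also holds for problem \eqref{P}: see Sire, V\'azquez and Volzone \cite{SVV}, Ferone and Volzone \cite{FV}, and the probabilistic work of Ba\~nuelos and M\'endez-Hern\'andez \cite{BM}. It controls the integrals of convex increasing functions of $u$, but it does not compare the measures of individual level sets.

The loss is genuine in general. Ferone and Volzone \cite{FV} gave one-dimensional counterexamples to \eqref{talenti}, and El Karrat and Weth \cite{EW} showed that it fails systematically for radial data in a ball. These examples keep the domain fixed and move the datum. They say nothing about the torsion problem $f\equiv1$, in which only the geometry matters. There the solution $u_\Omega$ is the mean exit time from $\Omega$ of the isotropic $\alpha$-stable process, and by Getoor's formula \cite{Ge}
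\begin{equation}\label{getoor}
u_{B_R}(x)=\gamma\,(R^2-|x|^2)_+^{\alpha/2},\qquad
\gamma=\frac{\Gamma(\frac N2)}{2^\alpha\,\Gamma(1+\frac\alpha2)\,\Gamma(\frac{N+\alpha}2)} .
\end{equation}
To our knowledge, \eqref{talenti} has remained undecided in this case. We prove it, with a remainder involving the Fraenkel asymmetry $\A(\Omega)=\min_{x_0}|\Omega\,\triangle\,B_R(x_0)|/|\Omega|$.

\begin{theorem}\label{main}
Let $N\ge1$, $0<\alpha<2$, and let $\Omega\subset\R^N$ be a bounded open set with $|\Omega|=|B_R|$. If $u$ solves \eqref{P} with $|f|\le1$, then
\begin{equation}\label{eq:main}
u^\#(x)\le\frac{\gamma\,(R^2-|x|^2)^{\alpha/2}}{1+c\,\A(\Omega)^2}\qquad\text{for every }x\in B_R,
\end{equation}
where $c>0$ depends only on $N$, $\alpha$ and an upper bound for $\operatorname{diam}(\Omega)/R$. In particular
\[
u_\Omega^\#\le u_{\Omega^\#}\qquad\text{in }\Omega^\#,
\]
and if equality holds at one point of $\Omega^\#$, then $\Omega$ is a ball up to a null set.
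\end{theorem}

Together with the observation of \cite{EW}, this gives a complete answer for bounded data.

\begin{corollary}\label{dich}
Let $V>0$ and let $g\ge0$ be bounded and nonincreasing on $(0,V)$. Inequality \eqref{talenti} holds for every bounded open set $\Omega$ of measure $V$ and every $f$ with decreasing rearrangement $g$ if and only if $g$ is constant.
\end{corollary}

The exponent $2$ in \eqref{eq:main} is optimal at every point when $N\ge2$ (Example \ref{ell}). Integrating \eqref{eq:main} gives a quantitative Saint-Venant inequality. Such inequalities were obtained by Brasco, Cinti and Vita \cite{BCV} and, with the exponent $2$, by Goldman, Novaga and Ruffini \cite{GNR}. Their constants do not depend on the diameter, whereas ours does; on the other hand, \eqref{eq:main} controls each level set separately.

Talenti's argument rests on the fact that $(u-t)_+$ solves the original equation in $\{u>t\}$, and this has no nonlocal analogue. We work instead with the renormalized Riesz potential of critical exponent
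\begin{equation}\label{Theta}
\Theta_\Omega(x)=\rho^2\exp\Big(\frac2{N\omega_N}\int_{\Omega\setminus B_\rho(x)}\frac{d\xi}{|x-\xi|^N}\Big),\qquad B_\rho(x)\subset\Omega,
\end{equation}
where $\omega_N=|B_1|$. It does not depend on $\rho$, and $\Theta_{B_R}=R^2-|x|^2$. We first show that $\gamma\,\Theta_\Omega^{\alpha/2}$ is a supersolution of the torsion problem. This reduces Theorem \ref{main}, for all orders at once, to the following pointwise rearrangement inequality, which is the core of the paper.

\begin{theorem}\label{geom}
For every bounded open set $\Omega\subset\R^N$ with $|\Omega|=|B_R|$,
\[
\Theta_\Omega^\#(x)\le R^2-|x|^2\qquad\text{for every }x\in B_R .
\]
\end{theorem}

To prove it we let $\Omega$ shrink with a normal velocity proportional to the density of its Newtonian equilibrium measure. We show that along this flow $\Theta$ decreases, at any fixed point, no faster than the square of the volume radius. Hence a point where $\Theta_\Omega>R^2-r^2$ still belongs to the set when its volume radius has dropped to $r$.

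Several ingredients come from earlier work. The function $1/\Theta_\Omega$ is the interior exponential transform of Gustafsson and Putinar \cite{GP}, and $-\log\Theta_\Omega$ is the function $h_\Omega$ attached to the logarithmic Laplacian by Chen and Weth \cite{CW}. Jarohs, Salda\~na and Weth \cite{JSW} bounded $\sup u_\Omega$ in terms of $\inf h_\Omega$. Our Lemma \ref{grad} is a half-space version of the sharp gradient estimate for critical Riesz potentials, due in the plane to Gustafsson and Putinar and in general to Tkachev \cite{Tk}. Gradient estimates were also used recently by Deng \cite{De} to build supersolutions for capacity problems. The flow is the classical contraction of a bubble in a Hele-Shaw cell \cite{EE}, which we handle through the obstacle problem \cite{Ca}.

We stress that our operator is the integral one. Its Green function in a ball is the explicit kernel appearing in \cite{DV}, but it differs from the spectral power studied there. We do not know whether Theorem \ref{main} has a spectral analogue.

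Section 2 collects notation and standard facts. The barrier is constructed in Section 3, and Section 4 contains the proofs of Theorems \ref{geom} and \ref{main}. In Section 5 we derive best constants and a boundary inequality, prove Corollary \ref{dich}, and discuss ellipsoids.

\section{Preliminaries}

\subsection{Function spaces and definitions}
The solution of \eqref{P} is the unique weak solution in the closure of $C_c^\infty(\Omega)$ in $H^{\alpha/2}(\R^N)$. The weak maximum principle gives
\begin{equation}\label{wmp}
|u|\le\|f\|_{\infty}\,u_\Omega .
\end{equation}
If $\Omega_j\Subset\Omega$ is an increasing exhaustion by smooth open sets, then $u_{\Omega_j}\to u_\Omega$ in $H^{\alpha/2}(\R^N)$. Moreover $u_{\Omega_j}\in C(\R^N)\cap C^\infty(\Omega_j)$ solves its equation pointwise \cite{RS}.

Points of $\R^{N+1}_+$ are written $X=(x,y)$ with $y>0$, and $|X-\xi|^2=|x-\xi|^2+y^2$ for $\xi\in\R^N$. Set
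\[
\Lc=\Delta_{x,y}+\frac{1-\alpha}{y}\,\partial_y,\qquad
P\psi(X)=p_{N,\alpha}\int_{\R^N}\frac{y^\alpha\,\psi(\xi)}{|X-\xi|^{N+\alpha}}\,d\xi,
\]
where $p_{N,\alpha}$ is chosen so that $P1=1$. We use the following properties of the Caffarelli--Silvestre extension \cite{CS}. If $\psi$ is bounded, then $\Lc P\psi=0$. If $\psi\in C_c(\R^N)$, then $P\psi$ is continuous up to $\{y=0\}$, has trace $\psi$, and vanishes at infinity. If $\psi$ is bounded and of class $C^2$ near $x$, then
\begin{equation}\label{DtN}
\lim_{y\to0^+}\frac{\psi(x)-P\psi(x,y)}{y^\alpha}=\frac{\Gamma(1-\frac\alpha2)}{2^\alpha\,\Gamma(1+\frac\alpha2)}\,\fl\psi(x).
\end{equation}

\subsection{Basic facts about rearrangements}
For a measurable function $u$ on $\Omega$ we put
\[
\mu_u(t)=|\{|u|>t\}|,\qquad u^*(s)=\sup\{t\ge0:\mu_u(t)>s\},\qquad u^\#(x)=u^*(\omega_N|x|^N).
\]
Thus $\mu_u(t)\le s$ implies $u^*(s)\le t$. Rearrangement preserves order and commutes with positive powers. The Lorentz quasi-norm $\|u\|_{L^{p,q}}$ is the $L^q(ds/s)$ quasi-norm of $s^{1/p}u^*(s)$.

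\subsection{The renormalized potential}
Formula \eqref{Theta} defines $\Theta_D(x)$ for every bounded measurable set $D$ and every interior point $x$ of $D$. If $x$ is interior to $D'\subset D$, then
\begin{equation}\label{mult}
\log\frac{\Theta_D(x)}{\Theta_{D'}(x)}=\frac2{N\omega_N}\int_{D\setminus D'}\frac{d\xi}{|x-\xi|^N}.
\end{equation}
Since the kernel is radially decreasing,
\begin{equation}\label{triv}
0<\Theta_D\le(|D|/\omega_N)^{2/N}.
\end{equation}

Let $D=B_\rho(x_0)$, and let $\ell(\theta)$ be the distance from $x\in D$ to $\partial D$ in the direction $\theta$. In polar coordinates, $\log\Theta_D(x)$ is the spherical mean of $\log(\ell(\theta)\ell(-\theta))$. The product $\ell(\theta)\ell(-\theta)$ does not depend on $\theta$, and we get $\Theta_D(x)=\rho^2-|x-x_0|^2$. Using \eqref{mult} with a small ball $D'$, we see that for every $D$ the function $\Theta_D$ is smooth in the interior of $D$.

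\section{A barrier for the torsion problem}

For a bounded measurable set $D$ of positive measure define
\[
I_D(X)=\frac1{N\omega_N}\int_D\frac{d\xi}{|X-\xi|^N},\qquad
\Phi(\eta)=\int_\eta^\infty\frac{dt}{t\,(1+t^2)^{N/2}} .
\]
The function $\Phi$ is a decreasing diffeomorphism of $(0,\infty)$ onto itself. Hence $\eta_D=\Phi^{-1}(I_D)$ is smooth and positive in $\R^{N+1}_+$. Differentiating the kernel gives
\begin{equation}\label{Ieq}
\Delta_{x,y} I_D+\frac1y\,\partial_yI_D=0,\qquad
\nabla I_D=\frac1{\omega_N}\big(J_1(D),\,-y\,J_0(D)\big),
\end{equation}
where
\[
J_0(D)=\int_D\frac{d\xi}{|X-\xi|^{N+2}},\qquad J_1(D)=\int_D\frac{\xi-x}{|X-\xi|^{N+2}}\,d\xi .
\]

\begin{lemma}\label{ball}
If $B=B_\rho(x_0)$, then $\eta=\eta_B(X)$ is the unique positive root of
\begin{equation}\label{confocal}
\frac{|x-x_0|^2}{1+\eta^2}+\frac{y^2}{\eta^2}=\rho^2 .
\end{equation}
Its gradient is a positive multiple of $\big(\frac{\eta^2}{1+\eta^2}(x-x_0),\,y\big)$, and $|\nabla\eta_B|^2=\frac{\eta}{y}\,\partial_y\eta_B$.
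\end{lemma}

\begin{proof}
Take $x_0=0$, let $\eta$ be the root of \eqref{confocal}, and put
\[
a=\sqrt{1+\eta^2},\qquad Q=\frac{|x|^2}{a^4}+\frac{y^2}{\eta^4}.
\]
Implicit differentiation yields
\[
\nabla\eta=\frac1{\eta Q}\Big(\frac x{a^2},\frac y{\eta^2}\Big),\qquad \partial_\rho\eta=-\frac{\rho}{\eta Q}.
\]
In particular $|\nabla\eta|^2=(\eta^2Q)^{-1}=\frac\eta y\partial_y\eta$.

It remains to check that $I_B=\Phi(\eta)$. By \eqref{confocal} we have $\eta^2Q=\rho^2-|x|^2/a^4$ and
\[
|X-\rho\theta|=|x/a-\rho a\theta|\qquad\text{for }|\theta|=1 .
\]
By Poisson's formula, the mean of $|z-\lambda\theta|^{-N}$ over $|\theta|=1$ equals $\lambda^{2-N}/(\lambda^2-|z|^2)$ when $|z|<\lambda$. Therefore
\[
\partial_\rho I_B=\rho^{N-1}\,\frac{(\rho a)^{2-N}}{\rho^2a^2-|x|^2/a^2}=\frac{\rho}{a^N\eta^2Q}=\partial_\rho\Phi(\eta).
\]
Both $I_B$ and $\Phi(\eta)$ tend to zero as $\rho\to0$, so they coincide.
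\end{proof}

For a general set the last identity of Lemma \ref{ball} becomes an inequality, with an explicit defect.

\begin{lemma}\label{grad}
Fix $X\in\R^{N+1}_+$, write $\eta=\eta_\Omega(X)$, and let $B=B_\rho(x_0)$, where
\begin{equation}\label{x0}
x_0=x+(1+\eta^{-2})\,\frac{J_1(\Omega)}{J_0(\Omega)}
\end{equation}
and $\rho$ is given by \eqref{confocal}. Set
\[
\mathcal D=\int_{\Omega\triangle B}\frac{\big|\rho^2-|\xi-x_0|^2\big|}{|X-\xi|^{N+2}}\,d\xi\ge0,\qquad
\mathcal M=\int_B\frac{\rho^2-|\xi-x_0|^2+|X-\xi|^2}{|X-\xi|^{N+2}}\,d\xi>0 .
\]
Then, at the point $X$,
\[
|\nabla\eta_\Omega|^2=\Big(1-\frac{\mathcal D}{\mathcal M}\Big)\,\frac\eta y\,\partial_y\eta_\Omega .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{ball}, $\eta_B(X)=\eta$, so $I_B(X)=I_\Omega(X)$. By the same lemma, \eqref{Ieq} and \eqref{x0}, both $\nabla\eta_B(X)$ and $\nabla\eta_\Omega(X)$ are positive multiples of $(-J_1(\Omega)/J_0(\Omega),\,y)$. Thus there is $k>0$ such that
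\[
\nabla\eta_\Omega=k\,\nabla\eta_B,\qquad J_0(\Omega)=kJ_0(B),\qquad J_1(\Omega)=kJ_1(B).
\]
The function $\ell(\xi)=\rho^2-|\xi-x_0|^2+|X-\xi|^2$ is affine in $\xi$, whence
\[
\int_\Omega\frac{\ell(\xi)}{|X-\xi|^{N+2}}\,d\xi=k\mathcal M .
\]
Since $\ell(\xi)-|X-\xi|^2$ is positive in $B$ and nonpositive outside, and $I_B(X)=I_\Omega(X)$, we find
\[
\mathcal D=\int_{\R^N}(\chi_B-\chi_\Omega)\,\frac{\ell(\xi)-|X-\xi|^2}{|X-\xi|^{N+2}}\,d\xi=(1-k)\mathcal M .
\]
Finally, $|\nabla\eta_\Omega|^2=k^2\frac\eta y\partial_y\eta_B=k\frac\eta y\partial_y\eta_\Omega$.
\end{proof}

\begin{proposition}\label{super}
Let $\Omega$ be a bounded open set with $|\Omega|=|B_R|$ and $\operatorname{diam}\Omega\le LR$. Let $\psi=\Theta_\Omega^{\alpha/2}$ in $\Omega$ and $\psi=0$ elsewhere. There is $c=c(N,\alpha,L)>0$ such that
\[
\gamma\,\fl\psi(x)\ge1+c\,\A(\Omega)^2\qquad\text{for every }x\in\Omega .
\]
\end{proposition}

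\begin{proof}
By scaling and translation we may assume that $R=1$ and $\Omega\subset B_L$. Below, $c$ and $C$ denote positive constants depending only on $N,\alpha,L$. Write $\eta=\eta_\Omega$ and $I=I_\Omega$, and define
\[
W=\alpha\,y^\alpha F(\eta),\qquad F(\eta)=\int_\eta^\infty\frac{dt}{t^{1+\alpha}(1+t^2)^{N/2}} .
\]

\emph{Step 1: $W$ is a supersolution.} For any smooth $G$,
\begin{equation}\label{conj}
\Lc(y^\alpha G)=y^\alpha\Big(\Delta_{x,y}G+\frac{1+\alpha}y\,\partial_yG\Big).
\end{equation}
We have $\nabla F(\eta)=\eta^{-\alpha}\nabla I$ and $\nabla I=\Phi'(\eta)\nabla\eta$. Hence \eqref{Ieq} and Lemma \ref{grad} give
\begin{equation}\label{LW}
\Lc W=\frac{\alpha^2y^\alpha\,\Phi'(\eta)}{\eta^{1+\alpha}}\Big(\frac\eta y\,\partial_y\eta-|\nabla\eta|^2\Big)
=-\frac{\alpha^2}{\omega_N}\Big(\frac y\eta\Big)^{\alpha}J_0(\Omega)\,\frac{\mathcal D}{\mathcal M}\le0 .
\end{equation}

\emph{Step 2: the gain.} Let $X$ range over the compact set
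\[
S=\{1\le y\le2,\ |x|^2\le4L^2+4N\}.
\]
There $I$ and $J_0(\Omega)$ lie between $c$ and $C$, and $|J_1(\Omega)|\le C$. Consequently, in Lemma \ref{grad} the numbers $\eta$ and $\rho$ lie between $c$ and $C$, while $|x_0|\le C$ and $\mathcal M\le C$.

For every $t>0$, the points of $\Omega\cup B$ within distance $t$ of $\partial B$ form a set of measure at most $Ct$. Taking $t=|\Omega\triangle B|/(2C)$ we obtain
\[
\mathcal D\ge c\int_{\Omega\triangle B}\big|\rho-|\xi-x_0|\big|\,d\xi\ge c\,|\Omega\triangle B|^2 .
\]
Moreover $|B\triangle B_1(x_0)|=\big||B|-|\Omega|\big|\le|\Omega\triangle B|$, so $\omega_N\A(\Omega)\le2|\Omega\triangle B|$. By \eqref{LW}, it follows that $\Lc W\le-c\,\A(\Omega)^2$ in $S$.

Choose a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
\zeta=y^\alpha\,h_+^3\,\vartheta(y),\qquad h=4L^2-|x|^2+Ny^2 .
\]
The function $\zeta$ is $C^2$ in $\R^{N+1}_+$ and has bounded support. Since $\Delta_{x,y} h+\frac{1+\alpha}y\partial_yh>0$, formula \eqref{conj} shows that $\Lc\zeta\ge0$ outside $S$. In $S$ we have $\Lc\zeta\ge-C$. Thus
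\begin{equation}\label{eps}
\Lc(W-\varepsilon\zeta)\le0\quad\text{in }\R^{N+1}_+,\qquad\text{with }\varepsilon=c\,\A(\Omega)^2 .
\end{equation}

\emph{Step 3: boundary behavior.} As $\eta\to0$,
\[
\Phi(\eta)=-\log\eta+C_0+O(\eta^2),\qquad \alpha F(\eta)=\eta^{-\alpha}-b+O(\eta^{2-\alpha}),
\]
where $C_0$ is a constant and, integrating by parts,
\[
b=\alpha\int_0^\infty\frac{1-(1+t^2)^{-N/2}}{t^{1+\alpha}}\,dt
=N\int_0^\infty\frac{t^{1-\alpha}\,dt}{(1+t^2)^{1+N/2}}
=\frac{\Gamma(1-\frac\alpha2)\,\Gamma(\frac{N+\alpha}2)}{\Gamma(\frac N2)} .
\]
Let $B_\rho(x)\subset\Omega$. By Lemma \ref{ball} we have $\eta(x,y)\le y/\rho$ and
\[
I(x,y)=\Phi\Big(\frac y\rho\Big)+\frac1{N\omega_N}\int_{\Omega\setminus B_\rho(x)}\frac{d\xi}{|X-\xi|^N}
=-\log y+C_0+\tfrac12\log\Theta_\Omega(x)+O(y^2).
\]
Hence $y/\eta=\Theta_\Omega(x)^{1/2}(1+O(y^2))$ and
\begin{equation}\label{exp}
W(x,y)=\psi(x)-b\,y^\alpha+O(y^2)\qquad\text{as }y\to0,
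\end{equation}
locally uniformly for $x\in\Omega$.

\emph{Step 4: conclusion.} By \eqref{triv}, $\psi$ is bounded. Take $0\le\psi_j\in C_c(\Omega)$ increasing to $\psi$. By \eqref{eps}, $W-\varepsilon\zeta-P\psi_j$ is a supersolution of $\Lc$. Its lower limit is nonnegative at the points of $\Omega\times\{0\}$, by \eqref{exp}. The same is true at the other boundary points and at infinity, because $W\ge0$ while $\zeta$ and $P\psi_j$ tend to zero there. The minimum principle and monotone convergence give $P\psi\le W-\varepsilon\zeta$.

For $x\in\Omega$ we now deduce from \eqref{DtN} and \eqref{exp} that
\[
\frac{\Gamma(1-\frac\alpha2)}{2^\alpha\,\Gamma(1+\frac\alpha2)}\,\fl\psi(x)\ge b+\varepsilon\,h(x,0)^3\ge b+27L^6\varepsilon .
\]
The coefficient on the left equals $b\gamma$. Division by $b$ completes the proof.
\end{proof}

The limiting case $\alpha=2$ is needed in the next section; compare \cite{GP,Tk}.

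\begin{corollary}\label{lap}
If $K$ is a bounded open set, then $-\Delta\Theta_K\ge2N$ in $K$.
\end{corollary}

\begin{proof}
Fix $x\in K$ and let $\alpha\to2$. The functions $\Theta_K^{\alpha/2}\chi_K$ are uniformly bounded and converge to $\Theta_K$ in $C^3$ near $x$. The constant $C_{N,\alpha}$ is $O(2-\alpha)$, so the part of the singular integral away from $x$ disappears, and Taylor's formula gives
\[
\fl(\Theta_K^{\alpha/2}\chi_K)(x)\to-\Delta\Theta_K(x)
\]
(see \cite[Section 4]{DPV}). Since $1/\gamma\to2N$, the claim follows from Proposition \ref{super}.
\end{proof}

\section{Comparison result}

In the two lemmas below $N\ge2$. Let $\E$ be the fundamental solution satisfying $\Delta\E=\delta_0$, namely
\[
\E(x)=\frac{\log|x|}{2\pi}\quad(N=2),\qquad \E(x)=-\frac{|x|^{2-N}}{N(N-2)\omega_N}\quad(N\ge3).
\]
We parametrize the flow by the measure $m$ that has been removed from $\Omega$. The volume radius of what remains is
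\[
r(m)=\Big(\frac{|\Omega|-m}{\omega_N}\Big)^{1/N},\qquad 0\le m\le|\Omega| .
\]
The first lemma gathers the facts we need about the flow. No regularity of the free boundary is used.

\begin{lemma}\label{flow}
For $0\le m<|\Omega|$ there are nonnegative functions $v_m\in C^1(\R^N)$ and constants $\lambda_m$, with $v_0=0$ and $\lambda_0=0$, such that
\[
v_m=\E*\chi_{A_m}+\lambda_m,\qquad A_m=\Omega\cap\{v_m>0\},\qquad |A_m|=m .
\]
They have the following properties.
\begin{enumerate}
\item[(i)] If $m<m'$, then $v_m\le v_{m'}$, and so $A_m\subset A_{m'}$.
\item[(ii)] If $m<m'$ and $N\ge3$, then
\[
0<N(N-2)\omega_N(\lambda_{m'}-\lambda_m)\le\frac{m'-m}{r(m')^{N-2}} .
\]
\item[(iii)] The map $m\mapsto v_m$ is continuous with values in $C(\overline\Omega)$.
\item[(iv)] If $x\in\overline{A_m}$ and $B_\rho(x)\subset\Omega$, then $\sup_{B_\rho(x)}v_m\ge\rho^2/(2N)$.
\end{enumerate}
\end{lemma}

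\begin{proof}
Let $m>0$. We maximize $\int g\,(\E*g)\,dx$ over the convex set
\[
\mathcal C=\Big\{0\le g\le\chi_\Omega,\ \int g\,dx=m\Big\}.
\]
A maximizer $g$ exists, because $\mathcal C$ is weakly compact and convolution with $\E$ is compact in $L^2(\Omega)$. By first variation, $g$ also maximizes the linear functional $g'\mapsto\int g'(\E*g)\,dx$ on $\mathcal C$. Hence there is a constant $\lambda$ such that, with $v=\E*g+\lambda$,
\[
g=1\ \text{ a.e. in }\Omega\cap\{v>0\},\qquad g=0\ \text{ a.e. in }\{v<0\}.
\]
We have $v\in C^1\cap W^{2,2}_{\rm loc}$ and $\Delta v=g$. Since $\Delta v=0$ a.e. in $\{v=0\}$, it follows that $g=\chi_{\Omega\cap\{v>0\}}$ a.e.

If $N=2$, then $v\to+\infty$ at infinity. If $N\ge3$, then $v<\lambda$ and $v$ is somewhere positive, so $v\to\lambda>0$ at infinity. In both cases the open set $\{v<0\}$ is bounded. As $v$ is harmonic there and vanishes on its boundary, this set is empty. We take $v_m=v$ and $\lambda_m=\lambda$.

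(i) For any $m,m'$, in the open set $\{v_m>v_{m'}\}$ we have
\[
\Delta(v_m-v_{m'})=\chi_\Omega-\chi_{A_{m'}}\ge0 .
\]
By the maximum principle, $v_m\le v_{m'}$ whenever $\limsup_{|x|\to\infty}(v_m-v_{m'})\le0$. For $N=2$ this holds if $m<m'$. For $N\ge3$ it holds if $\lambda_m\le\lambda_{m'}$, and then $m\le m'$. Exchanging the roles of $m$ and $m'$, we see that $m<m'$ forces $\lambda_m<\lambda_{m'}$. This proves (i) and the first inequality in (ii).

(ii) The set $Z=\{v_{m'}=0\}$ is compact and has measure at least $|\Omega|-m'$. By (i),
\[
-\E*\chi_{A_{m'}\setminus A_m}=\lambda_{m'}-\lambda_m\qquad\text{on }Z .
\]
We integrate this identity against the capacitary measure $\nu$ of $Z$, which has mass $\operatorname{Cap}(Z)$ and satisfies $-\E*\nu\le1$. This gives $(\lambda_{m'}-\lambda_m)\operatorname{Cap}(Z)\le m'-m$. It remains to apply the classical isocapacitary inequality \cite{PS},
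\[
\operatorname{Cap}(Z)\ge N(N-2)\omega_N\,(|Z|/\omega_N)^{(N-2)/N}.
\]

(iii) For $m<m'$, the function $v_{m'}-v_m$ differs from $\E*\chi_{A_{m'}\setminus A_m}$ by a constant, and it vanishes on the nonempty set $\Omega\setminus A_{m'}$. Therefore
\[
\sup_\Omega|v_{m'}-v_m|\le2\sup_\Omega|\E*\chi_{A_{m'}\setminus A_m}| .
\]
The right-hand side tends to zero with $|A_{m'}\setminus A_m|=m'-m$.

(iv) Suppose first that $x\in A_m$. The function $v_m(\xi)-|\xi-x|^2/(2N)$ is harmonic in $A_m\cap B_\rho(x)$, positive at $x$, and nonpositive on $\partial A_m\cap B_\rho(x)$. So it is positive somewhere on $\partial B_\rho(x)$. The case $x\in\overline{A_m}$ follows by approximation.
\end{proof}

Set $\Omega_m=\Omega\setminus A_m$. These sets decrease with $m$, and $|\Omega_m|=\omega_Nr(m)^N$. The next lemma is the key estimate. The point is that an inversion turns the rate of change of $\log\Theta$ into a classical torsion function, and turns $\Theta$ into its reciprocal.

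\begin{lemma}\label{key}
Let $0\le m<m'<|\Omega|$, and let $x$ be an interior point of $\Omega_{m'}$. Then
\[
0\le\log\frac{\Theta_{\Omega_m}(x)}{\Theta_{\Omega_{m'}}(x)}\le\frac{2\,(m'-m)}{N\omega_N\,r(m')^{N-2}}\cdot\frac1{\Theta_{\Omega_{m'}}(x)} .
\]
\end{lemma}

\begin{proof}
Assume $x=0$, and put
\[
g=v_{m'}-v_m,\qquad A=A_{m'}\setminus A_m=\Omega_m\setminus\Omega_{m'} .
\]
By Lemma \ref{flow}, $g\ge0$ and $\Delta g=\chi_A$. Also, $g$ vanishes on $\Omega_{m'}$, hence near the origin, and $g$ is positive near infinity. Write $\hat\xi=\xi/|\xi|^2$ and define
\[
\tilde g(\xi)=|\xi|^{2-N}g(\hat\xi),\qquad K=\{0\}\cup\{\xi\ne0:\ \tilde g(\xi)>0\}.
\]
The set $K$ is bounded and open.

We have $\Delta|\xi|^{-N}=2N|\xi|^{-N-2}$ away from the origin. At infinity $g=O(\log|\xi|)$ and $\nabla g=O(|\xi|^{-1})$. Green's formula and the change of variables $\xi\mapsto\hat\xi$ therefore give
\begin{equation}\label{k1}
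\int_A\frac{d\xi}{|\xi|^N}=2N\int_{\R^N}\frac{g(\xi)}{|\xi|^{N+2}}\,d\xi=2N\int_K\tilde g\,d\xi .
\end{equation}

The Kelvin transform $\tilde g$ is continuous and subharmonic in $\R^N\setminus\{0\}$, and it vanishes on $\partial K$. Near the origin $\tilde g=-\beta\E+O(1)$, where
\[
\beta=m'-m\quad(N=2),\qquad \beta=N(N-2)\omega_N(\lambda_{m'}-\lambda_m)\quad(N\ge3).
\]
In both cases, by Lemma \ref{flow}(ii),
\begin{equation}\label{k2}
0<\beta\le\frac{m'-m}{r(m')^{N-2}} .
\end{equation}
Let $G_K\ge0$ be the Green function of $-\Delta$ in $K$. The function $\tilde g-\beta G_K(\cdot,0)$ is subharmonic in $K\setminus\{0\}$, bounded near $0$, and has nonpositive upper limit on $\partial K$. Hence $\tilde g\le\beta G_K(\cdot,0)$. By Corollary \ref{lap}, $\Theta_K$ is a positive superharmonic function in $K$, and it dominates the Green potential of $-\Delta\Theta_K\ge2N$. Thus
\begin{equation}\label{k3}
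2N\int_K\tilde g\,d\xi\le2N\beta\int_KG_K(\xi,0)\,d\xi\le\beta\,\Theta_K(0).
\end{equation}

Finally, choose $\rho\in(0,1)$ with $B_\rho\subset K\cap\Omega_{m'}$. Then $\Omega_{m'}\setminus B_\rho$, where $g=0$, and the image of $K\setminus B_\rho$ under inversion, where $g>0$, are disjoint subsets of the shell $\{\rho\le|\xi|\le1/\rho\}$. The measure $|\xi|^{-N}d\xi$ is invariant under inversion and gives this shell the mass $2N\omega_N\log(1/\rho)$. By \eqref{Theta},
\begin{equation}\label{k4}
\Theta_K(0)\,\Theta_{\Omega_{m'}}(0)\le\rho^4\exp\big(4\log(1/\rho)\big)=1 .
\end{equation}
The lemma follows from \eqref{mult} and \eqref{k1}--\eqref{k4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Let first $N=1$, and let $m_-(x)$ and $m_+(x)$ be the measures of the parts of $\Omega$ to the left and to the right of $x$. Since the kernel in \eqref{Theta} decreases with the distance from $x$,
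\[
\Theta_\Omega\le m_-m_+=R^2-(m_--R)^2 .
\]
The map $m_--R$ carries Lebesgue measure on $\Omega$ to Lebesgue measure on $(-R,R)$, and the claim follows.

Let now $N\ge2$. Fix $x\in\Omega$ and put
\[
J=\{m\in[0,|\Omega|):\ x\text{ is an interior point of }\Omega_m\},\qquad T(m)=\Theta_{\Omega_m}(x)\quad(m\in J).
\]
The set $J$ is an interval containing $0$. If $B_{2\rho}(x)\subset\Omega_m$, then Lemma \ref{flow}(iii) gives $v_{m'}\le\rho^2/(4N)$ in $B_{2\rho}(x)$ for $m'$ near $m$. By Lemma \ref{flow}(iv), $A_{m'}$ then does not meet $B_\rho(x)$. Consequently $J=[0,m^*)$ for some $m^*=m^*(x)\in(0,|\Omega|]$.

By Lemma \ref{key}, $T$ is locally Lipschitz on $J$, and almost everywhere
\[
T'(m)\ge-\frac2{N\omega_N\,r(m)^{N-2}}=\frac d{dm}\,r(m)^2 .
\]
Thus $T(m)-r(m)^2$ is nondecreasing, and in particular
\begin{equation}\label{mono}
\Theta_\Omega(x)\le T(m)+R^2-r(m)^2\qquad(0\le m<m^*).
\end{equation}

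We claim that $T(m)\to0$ as $m\uparrow m^*$. If $m^*=|\Omega|$, this follows from \eqref{triv}. Otherwise write $v=v_{m^*}$ and $A=A_{m^*}$. Then $x\in\overline A$ because $m^*\notin J$, and $v(x)=0$ by Lemma \ref{flow}(iii).

Suppose that $\int_A|x-\xi|^{-N}d\xi<\infty$. Then $|A\cap B_t(x)|=o(t^N)$ as $t\to0$. Since $\Delta v=\chi_A$ and $v(x)=0$, the mean of $v$ over $\partial B_\rho(x)$ is
\[
\int_0^\rho\frac{|A\cap B_t(x)|}{N\omega_N\,t^{N-1}}\,dt=o(\rho^2).
\]
As $v$ is nonnegative and subharmonic,
\[
\sup_{B_\rho(x)}v\le\frac1{|B_\rho|}\int_{B_{2\rho}(x)}v\,d\xi=o(\rho^2),
\]
which contradicts Lemma \ref{flow}(iv). So the integral over $A$ is infinite. The sets $A_m$ increase to $A$, up to a null set, as $m\uparrow m^*$. By \eqref{mult} and monotone convergence,
\[
T(m)=\Theta_\Omega(x)\exp\Big(-\frac2{N\omega_N}\int_{A_m}\frac{d\xi}{|x-\xi|^N}\Big)\to0,
\]
as claimed.

Letting $m\uparrow m^*$ in \eqref{mono} gives
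\[
\Theta_\Omega(x)\le R^2-r\big(m^*(x)\big)^2\qquad\text{for every }x\in\Omega .
\]
Hence, for $0\le m<|\Omega|$, the inequality $\Theta_\Omega(x)>R^2-r(m)^2$ implies $m<m^*(x)$, and so $x\in\Omega_m$. In other words,
\[
|\{\Theta_\Omega>R^2-r^2\}|\le\omega_Nr^N\qquad(0<r\le R).
\]
For $r=0$ this holds by \eqref{triv}, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ and $c$ be as in Proposition \ref{super}, and put
\[
\bar u=\frac{\gamma\,\psi}{1+c\,\A(\Omega)^2},
\]
so that $\fl\bar u\ge1$ in $\Omega$. Let $D\Subset\Omega$ be smooth and open. The function $u_D-\bar u$ is continuous on $\overline D$ and nonpositive outside $D$. If it had a positive maximum, this would be attained at a point of $D$. Its fractional Laplacian would be positive there, which is impossible. So $u_D\le\bar u$.

Exhausting $\Omega$ and using \eqref{wmp}, we obtain
\[
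|u|\le u_\Omega\le\frac{\gamma\,\Theta_\Omega^{\alpha/2}}{1+c\,\A(\Omega)^2}\qquad\text{a.e. in }\Omega .
\]
Now \eqref{eq:main} follows by rearranging and applying Theorem \ref{geom}. If $u_\Omega^\#=u_{\Omega^\#}$ at a point of $\Omega^\#$, then \eqref{eq:main} and \eqref{getoor} force $\A(\Omega)=0$.
\end{proof}

\begin{remark}
Applying the theorem to $\Omega\cap B_j$ and letting $j\to\infty$, we get $u_\Omega^\#\le u_{\Omega^\#}$ for every open set of finite measure.
\end{remark}

\section{Best constants and optimality}

Theorem \ref{main} shows that, among sets of given measure, the ball maximizes $\int_\Omega\Psi(u_\Omega)\,dx$ for every nondecreasing $\Psi$ for which the integrals are defined. Convexity of $\Psi$ is no longer needed. In the same way we obtain the best constants on the whole Lorentz scale, whereas \eqref{conc} gives them directly only when $1\le q\le p$.

\begin{corollary}\label{lor}
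Let $0<p,q<\infty$. The solution of \eqref{P} satisfies
\[
\|u\|_{L^{p,q}(\Omega)}\le\gamma\,R^\alpha|\Omega|^{1/p}\Big[\frac N2\,\mathrm B\Big(\frac{Nq}{2p},\,1+\frac{\alpha q}2\Big)\Big]^{1/q}\|f\|_{\infty},
\]
where $\mathrm B$ is Euler's beta function. Equality holds for balls and constant data. If $f\ne0$, it can hold only when $\Omega$ is a ball up to a null set.
\end{corollary}

\begin{proof}
By Theorem \ref{main},
\[
u^*(s)\le\frac{\gamma R^\alpha\|f\|_\infty}{1+c\,\A(\Omega)^2}\,\big(1-(s/|\Omega|)^{2/N}\big)^{\alpha/2}.
\]
Insert this bound in the definition of the quasi-norm and substitute $t=(s/|\Omega|)^{2/N}$.
\end{proof}

Since the comparison is pointwise, it also survives at the boundary. Let $\delta$ be the distance from $\partial\Omega$. If $\Omega$ is of class $C^{1,1}$, then $u_\Omega/\delta^{\alpha/2}$ extends continuously to $\overline\Omega$ by \cite{RS}. The extension is positive, by comparison with \eqref{getoor} in interior tangent balls.

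\begin{corollary}\label{bdry}
If $N\ge2$ and $\Omega$ is a bounded $C^{1,1}$ open set, then
\[
\int_{\partial\Omega}\Big(\frac{u_\Omega}{\gamma\,\delta^{\alpha/2}}\Big)^{-2/\alpha}d\mathcal H^{N-1}\ge\frac{N\omega_N}2\,R^{N-2},
\]
with equality only for balls.
\end{corollary}

\begin{proof}
In normal coordinates near $\partial\Omega$, the left-hand side is seen to be the limit of
\[
t^{-1}\,\big|\{x\in\Omega:\ u_\Omega(x)\le\gamma t^{\alpha/2}\}\big|\qquad\text{as }t\to0^+ .
\]
Put $k=(1+c\,\A(\Omega)^2)^{2/\alpha}$. By Theorem \ref{main}, for small $t$ this quotient is at least
\[
t^{-1}\omega_N\big(R^N-(R^2-kt)^{N/2}\big),
\]
which tends to $\frac12kN\omega_NR^{N-2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
If $g$ is constant, apply Theorem \ref{main}. The converse is due to El Karrat and Weth \cite{EW}, and we recall the argument. Let $\Omega=B_R$ have measure $V$. For a bounded radial datum $f$, Riesz's formula for the Green function of the ball \cite{BGR} gives the known limit
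\[
\lim_{|x|\to R}\frac{u(x)}{(R^2-|x|^2)^{\alpha/2}}=C\int_{B_R}f(\xi)\,(R^2-|\xi|^2)^{\alpha/2-1}\,d\xi,\qquad C=C(N,\alpha,R)>0 .
\]
Suppose $g$ is not constant, and take $f(x)=g(\omega_N(R^N-|x|^N))$, whose decreasing rearrangement is $g$. The weight in the integral is strictly increasing in $|\xi|$, so the limit is strictly larger for $f$ than for $f^\#$. Choose $\ell$ between the two limits. Near $\partial B_R$ we have
\[
u(x)>\ell\,(R^2-|x|^2)^{\alpha/2}>\phi(x).
\]
Moreover $u$ is continuous and positive in $B_R$. Hence, for $|x|$ close to $R$, the function $u$ exceeds the number $\ell\,(R^2-|x|^2)^{\alpha/2}$ on a neighborhood of $\overline{B_{|x|}}$. It follows that $u^\#(x)>\phi(x)$.
\end{proof}

\begin{example}\label{ell}
Let $N\ge2$ and $\Omega=\{|Mx|<1\}$, where $\det M=1$, so that $R=1$. The torsion function of $\Omega$ is explicit (see \cite{AJS}). Indeed, in polar coordinates $\fl$ is a constant multiple of the average, over the directions $\theta$, of the one-dimensional operators of order $\alpha$. On a line of direction $\theta$ through a point of $\Omega$, the function $(1-|Mx|^2)_+^{\alpha/2}$ has the form $|M\theta|^\alpha(\ell^2-t^2)_+^{\alpha/2}$. Using \eqref{getoor} in dimension one, and fixing the constant by the case $M=\mathrm{Id}$, we find
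\[
u_\Omega^\#(x)=\frac{\gamma\,(1-|x|^2)^{\alpha/2}}{\sigma(M)},\qquad
\sigma(M)=\frac1{N\omega_N}\int_{|\theta|=1}|M\theta|^\alpha\,d\mathcal H^{N-1}(\theta).
\]
For $M=\operatorname{diag}(1+\varepsilon,(1+\varepsilon)^{-1},1,\dots,1)$ we have $\sigma(M)=1+O(\varepsilon^2)$, while $\A(\Omega)$ is comparable to $\varepsilon$. Thus at no point of $B_1$ can the exponent $2$ in \eqref{eq:main} be lowered.
\end{example}

\end{document}
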